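\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Multiple Bailey and Dougall sums with two bases]
{On multiple Bailey and Dougall type summation formulas with two bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

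\begin{abstract}
Van Diejen's multiple ${}_6\psi_6$ and ${}_5H_5$ summation formulas are extended from the root system $BC_n$ to the deformed root system $BC(n,m)$. The new series runs over $n$ variables in base $q$ and $m$ variables in base $q^g$, coupled by a rational factor. Its exact domain of absolute convergence is determined, both for $0<q<1$ and for $q=1$, and it is evaluated as a product on the whole of this domain. For $m=0$, $n>1$ and $\re g>0$ the domain is strictly larger than the original one. We also extend the Sears--Slater type expansion of Ito and Noumi to two bases, and obtain unilateral and terminating sums by truncation.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the summation formula
\begin{multline}\label{intro}
\sum_{\lambda\in\Z^n,\ \mu\in\Z^m}
\frac{W_q(X_1,\ldots,X_n)\,W_p(Y_1,\ldots,Y_m)}
{\prod_{j=1}^n\prod_{k=1}^m(1-\sqrt{pq}\,X_j^{\pm1}Y_k^{\pm1})}\\
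=\Bigl(\frac{(q;q)_\infty}{(pq;q)_\infty}\Bigr)^n
\Bigl(\frac{(p;p)_\infty}{(pq;p)_\infty}\Bigr)^m
\frac{h(pq)\prod_{1\le r<s\le4}h(u_ru_s)}{h(u_1u_2u_3u_4\,p^{n-1}q^{m-1})},
\end{multline}
where $X_j=q^{z_j+\lambda_j}$ and $Y_k=q^{w_k}p^{\mu_k}$ with generic $z_j,w_k$, and
\begin{gather*}
W_b(X_1,X_2,\ldots)=\prod_{j<k}\frac{(pqX_j^{\pm1}X_k^{\pm1};b)_\infty}{(bX_j^{\pm1}X_k^{\pm1};b)_\infty}
\prod_j\frac{\prod_{r=1}^4(b^{1/2}u_rX_j^{\pm1};b)_\infty}{(bX_j^{\pm2};b)_\infty},\\
h(u)=\prod_{\substack{i,j\ge0\\ i<n\text{ or }j<m}}(1-up^iq^j).
\end{gather*}
Here $0<q<1$, $0<|p|<1$ and $|u_1u_2u_3u_4\,p^{n-1}q^{m-1}|<1$. For $(n,m)=(1,0)$ this is Bailey's ${}_6\psi_6$ sum \cite{GR}. For $m=0$ it is the Macdonald type sum of van Diejen \cite[Theorem~1]{vD}, in which $p=q^g$ is a coupling parameter. For $m>0$ that parameter becomes a second base. Along with \eqref{intro} we treat the case $|p|>1$ and the Dougall type case $q=1$.

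The paper is organized as follows. Section~\ref{sec2} states the summation formula with its exact domain of convergence (Theorem~\ref{main}), and an expansion formula for the series with more than four parameters $u_r$ (Theorem~\ref{slater}). Section~\ref{sec3} describes the unilateral and terminating specializations (Theorem~\ref{trunc}). Theorems~\ref{main} and~\ref{slater} are proved in Section~\ref{sec4}, using estimates and a convergence proof given in the appendix. The proof does not assume the case $m=0$.

The sum of \cite{vD} is the nonreduced counterpart of identities due to Aomoto, Ito and Macdonald \cite{Ao,Mac}. It has since been derived from $q$-difference equations \cite{It}, and its terminating form has been lifted to the elliptic level \cite{Ro}. For an arbitrary even number of parameters it has been generalized to a determinant formula \cite{AI,IN} and to a Sears--Slater type expansion \cite{IN}. All of these results concern a single family of variables.

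Two families with reciprocal couplings occur in the integral of Dotsenko and Fateev \cite{DF} and in the deformed root systems of Sergeev and Veselov \cite{SV}. Feigin, Halln\"as and Veselov \cite{FHV} used the former to evaluate Macdonald--Mehta integrals for the latter, including $BC(n,m)$. On the $q$-level, the type $A$ analogue of the rational factor in \eqref{intro} appears in the orthogonality weight of the super-Macdonald polynomials \cite{AHL} and in the matrix models of \cite{KN}. The deformed difference operators of type $BC$ are studied in \cite{At}. Formula \eqref{intro} may be regarded as a bilateral analogue of the Dotsenko--Fateev integral at the Askey--Wilson level. We have not found it in the literature for any $n,m\ge1$.

Two ideas in the proof are borrowed. One is to show that a bilateral sum is a periodic function of its base point without poles, as in \cite{Ao,Mac,AI}. The other is the pairwise cancellation of the poles of the rational factor, which is a form of the quasi-invariance exploited in \cite{FHV,AHL}. The evaluation then proceeds differently from \cite{vD,It}, because a shift of $u_r$ by $q$ or by $p$ does not in general multiply the terms by a rational function. We locate the zeros of the sum and estimate its growth instead.

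\begin{remark}
We write $(u;b)_\infty=\prod_{k\ge0}(1-ub^k)$ and $\N=\{0,1,2,\ldots\}$. A sign $\pm$ in a factor of a product stands for the product over both signs; thus $f(a\pm b)=f(a+b)f(a-b)$. The notation $f_1\asymp f_2$ means that $f_1/f_2$ lies between two positive constants, and $|\lambda|=\sum_j|\lambda_j|$.
\end{remark}

\section{Bilateral (basic) hypergeometric series with two bases}\label{sec2}
\begin{note}
Throughout, $0<q\le1$ and $g\in\C$. If $m>0$ we assume that $\re g\neq0$ when $q<1$, and that $g\ne0$ when $q=1$, so that the second family of weights is defined. If $m=0$ then $g$ is unrestricted, and everything referring to the second family is to be omitted.
\end{note}

\subsection{Notation}
Let $n,m\in\N$, not both zero, and let $\ba=(a_1,\ldots,a_4)\in\C^4$. The parameters of \eqref{intro} are $p=q^g$ and $u_r=q^{a_r}$, and those of \cite{vD} are $g_r=a_r-\frac12$. Put
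\[
A=a_1+\cdots+a_4,\qquad \eta=\tfrac12(1+g),\qquad \sigma=ng+m,\qquad v=A+2\sigma-1-g .
\]
We define $e$, $E_1$, $E_g$, $\kappa$ and the group $\Omega$ by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccc}
 & e(t)&E_1(t)&E_g(t)&\kappa(t)&\Omega\\ \hline
q<1,\ \re g>0&1-q^t&(q^t;q)_\infty&(q^t;q^g)_\infty&1&\frac{2\pi\ii}{\log q}\Z\\
q<1,\ \re g<0&1-q^t&(q^t;q)_\infty&(q^{-t};q^{-g})_\infty&-q^{-t}&\frac{2\pi\ii}{\log q}\Z\\
q=1&t&1/\Gamma(t)&1/\Gamma(t/g)&1/g&\{0\}
\end{array}
\]
For $\omega\in\{1,g\}$ the function $E_\omega$ is entire and $\Omega$-periodic, with simple zeros on $-\omega\N+\Omega$. Moreover
\begin{equation}\label{shift}
E_1(t)=e(t)E_1(t+1),\qquad E_g(t)=\kappa(t)e(t)E_g(t+g).
\end{equation}
We will often use that a product $\prod_i\kappa(t_i)^{n_i}$ depends only on $\sum n_i$ and $\sum n_it_i$. Write $\omega'=1+g-\omega$ and
\[
\phi_\omega(t)=\frac{\prod_{r=1}^4E_\omega(\frac\omega2+a_r\pm t)}{E_\omega(\omega\pm2t)},\qquad
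\psi_\omega(t)=\frac{E_\omega(1+g\pm t)}{E_\omega(\omega\pm t)},\qquad
K(t)=\frac1{e(\eta\pm t)} .
\]
The terms of our series are values of the function of $(\bx,\by)\in\C^n\times\C^m$
\[
\Delta_{n,m}(\bx,\by)=\prod_j\phi_1(x_j)\prod_{j<k}\psi_1(x_j\pm x_k)
\prod_j\phi_g(y_j)\prod_{j<k}\psi_g(y_j\pm y_k)\prod_{j,k}K(x_j\pm y_k).
\]

To describe the value of the series, let $\kappa_m(t)=\prod_{j=0}^{m-1}\kappa(t+j)$ and
\[
H_{n,m}(t)=\prod_{i=0}^{n-1}E_1(t+ig+m)\prod_{j=0}^{m-1}E_g(t+j).
\]
The zeros of $H_{n,m}$ are the points $-ig-j+\Omega$, where $i,j\in\N$ and $i<n$ or $j<m$. We set
\begin{equation}\label{N}
\cN_{n,m}=\Bigl(\frac{E_1(1)}{E_1(1+g)}\Bigr)^n\Bigl(\frac{E_g(g)}{E_g(1+g)}\Bigr)^m
\frac{H_{n,m}(1+g)\prod_{r<s}H_{n,m}(a_r+a_s)}{H_{n,m}(v-\sigma)\prod_{i=1}^n\kappa_m(v-\sigma-ig)} .
\end{equation}

Let $\|t\|$ be the distance from $t$ to $\Omega$. A base point $(\bz,\bw)\in\C^n\times\C^m$ is called \emph{admissible} if the following two conditions hold.
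\begin{enumerate}
\item[(i)] The numbers $2z_j$ and $z_j\pm z_k$ ($j\ne k$) lie outside $\Z+\Omega$, and the numbers $2w_j$ and $w_j\pm w_k$ ($j\neq k$) lie outside $g\Z+\Omega$.
\item[(ii)] For every $\epsilon>0$ if $q<1$, and for $\epsilon=0$ if $q=1$, there is a $c>0$ such that for all $j,k$ and both signs
\[
\|z_j\pm w_k+\eta+\alpha+\beta g\|\ge c\,e^{-\epsilon(|\alpha|+|\beta|)}\qquad(\alpha,\beta\in\Z).
\]
\end{enumerate}
For $m=0$ this is the genericity condition of \cite{vD}. If the group $L=\Z+g\Z+\Omega$ is discrete, (ii) only says that $z_j\pm w_k+\eta\notin L$. If $q=1$ and $L$ is not discrete, then $g$ is real and irrational, and (ii) says that $z_j\pm w_k\notin\R$. In all cases (ii) holds for almost all values of $z_j\pm w_k$; for $q<1$ this is the Borel--Cantelli lemma.

Finally we describe the domain of convergence. Put
\[
[c]_\omega=\begin{cases}\re c/\re\omega&(q<1),\\ \re(c/\omega)&(q=1),\end{cases}
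\qquad \gamma=[g]_1=\re g,\qquad \gamma'=[1]_g,
\]
and
\begin{align*}
D_v(k,l)&=k[v]_1+l[v]_g-\gamma k^2-2kl-\gamma'l^2,\\
\chi(k,l)&=\gamma k(k-1)+\gamma'l(l-1)+2kl+1-k-l .
\end{align*}
Let $\cB$ be the set of integer pairs $(k,l)\ne(0,0)$ with $0\le k\le n$ and $0\le l\le m$. Let $\cV=\cV_{n,m}$ be the open convex set of those $v\in\C$ for which, for all $(k,l)\in\cB$,
\begin{equation}\label{cond}
D_v(k,l)>0\quad(q<1),\qquad\qquad 2D_v(k,l)>\sum_i\chi(k_i,l_i)\quad(q=1).
\end{equation}
The second inequality is imposed for every way of writing $(k,l)$ as a sum of one or more pairs $(k_i,l_i)\in\cB$; if $g\notin\R$, only pairs with $k_il_i=0$ are allowed. Since $\chi(1,0)=\chi(0,1)=0$, it includes $D_v(k,l)>0$.

\subsection{A Macdonald type sum for $BC(n,m)$}
\begin{theorem}\label{main}
Let $0<q\le1$ and let $(\bz,\bw)$ be admissible. If $v\in\cV$, then
\begin{equation}\label{sum}
\sum_{\lambda\in\Z^n,\ \mu\in\Z^m}\Delta_{n,m}(\bz+\lambda,\bw+g\mu)=\cN_{n,m},
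\end{equation}
and the series converges absolutely. Conversely, if $v\notin\cV$ and none of the terms vanishes, then the series does not converge absolutely.
\end{theorem}

For $q<1$ and $\re g>0$ this is \eqref{intro}. For $m=0$ the two sides of \eqref{sum} are those of \cite[Theorem~1]{vD}. By \eqref{shift}, the value may also be written as
\begin{equation}\label{fact}
\cN_{n,m}=\cN_{n,0}\,\cN_{0,m}\,\mathcal R,\qquad
\mathcal R=\prod_{\rho}\frac{e(B+ng+\rho)\,e(B+m+\rho)\,e(B+\sigma+\rho)}{e(1+g+\rho)\prod_{r<s}e(a_r+a_s+\rho)} .
\end{equation}
Here $B=A-1-g$, all three constants $\cN$ are taken at the same $\ba$, and $\rho$ runs through the $nm$ numbers $ig+j$ with $0\le i<n$ and $0\le j<m$.

After removal of removable singularities, $\cN_{n,m}$ is holomorphic in $(g,\ba)$ near every point with $v\in\cV$. Indeed, at a zero of $H_{n,m}(v-\sigma)$ we have $v\in kg+l+\Omega$ with $k\le n$, $l\le m$ and $\max(k,l)\ge1$. Then $D_v(\max(k,0),\max(l,0))\le0$, so that $v\notin\cV$. Furthermore,
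\[
\frac{H_{n,m}(1+g)}{E_1(1+g)^nE_g(1+g)^m}=\prod_{k=1}^n\frac{E_1(1+kg)}{E_1(1+g)}\prod_{l=1}^m\frac{E_g(g+l)}{E_g(g+1)}\prod_{k=1}^n\prod_{l=1}^m\frac1{e(kg+l)} .
\]
In the first two products, each zero in $g$ of a denominator is simple and is a zero of the corresponding numerator. In the last one, $e(kg+l)=0$ would give $D_v(k,l)=0$.

\subsection{The domain of convergence}\label{sec2.3}
Suppose that $\gamma\neq0$ and that $q<1$, or $g$ is real, or $m=0$. With $\tau=k\gamma+l$ we then have
\[
D_v(k,l)=\frac{\tau(\re v-\tau)}{\gamma},\qquad \chi(k,l)=\frac{\tau f(\tau)}{\gamma},\qquad f(\tau)=\frac{(\tau-1)(\tau-\gamma)}{\tau}.
\]
If $\gamma>0$, then \eqref{cond} is equivalent to the single inequality
\[
\re(v-\sigma)>\begin{cases}0&(q<1),\\ \frac12\max\bigl(0,f(\re\sigma)\bigr)&(q=1).\end{cases}
\]
Necessity follows by taking $(k,l)=(n,m)$. For sufficiency, note that $f$ is convex and vanishes at the least value of $\tau$ on $\cB$, so $f\le\max(0,f(\re\sigma))$ on $\cB$.

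If $q<1$, $\gamma<0$ and $n,m\geq1$, then $\cV$ is empty when $\tau$ vanishes somewhere on $\cB$. Otherwise $\cV$ is the strip in which $\re v$ lies between the largest negative and the smallest positive value of $\tau$. If $q=1$ and $g\notin\R$, then $\cV$ is never empty, because $[v]_1$ and $[v]_g$ can be made large simultaneously.

For $m=0$ and $\gamma>0$, the hypothesis of \cite{vD} is $\re(1+g_1+\cdots+g_4)>0$. The exact condition is
\[
\re(1+g_1+\cdots+g_4)>\begin{cases}-(n-1)\gamma&(q<1),\\ -(n-1)\min\bigl(\gamma,\frac12(\gamma+\frac1n)\bigr)&(q=1).\end{cases}
\]
We claim no novelty for the first line, which is the usual convergence condition for $BC_n$ Jackson integrals (cf.\ \cite{It,AI}). The second line appears to be new. For $\gamma>1/n$ it is not the formal limit of the first, because convergence is then decided by the terms in which all $|\lambda_j|$ are large and close to each other. For $m=0$ and $\gamma\le0$, condition \eqref{cond} coincides with that of \cite{vD}, which is therefore optimal.

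\subsection{A Sears--Slater type expansion}
Let $0<q<1$ and $d\ge1$. Define $\Delta^{(d)}$ like $\Delta_{n,m}$, but with $2d+2$ parameters $a_r$ in $\phi_\omega$, and let $A$ be their sum. Let $g_+$ be the one of $g,-g$ that has positive real part, and put
\begin{gather*}
Q(\bx,\by)=q^{(d-1)(\sum_jx_j^2+\sum_ky_k^2/g_+)},\\
F(\bz,\bw)=\frac1{Q(\bz,\bw)}\sum_{\lambda\in\Z^n,\ \mu\in\Z^m}(Q\Delta^{(d)})(\bz+\lambda,\bw+g\mu).
\end{gather*}
Denote by $\Theta_n(\omega)$ the space of symmetric entire functions of $z_1,\ldots,z_n$ that are even and $\Omega$-periodic in each $z_j$, and are multiplied by $q^{-(d-1)(2z_j+\omega)}$ under $z_j\mapsto z_j+\omega$. It is the $n$th symmetric power of a $d$-dimensional space of theta functions.

\begin{theorem}\label{slater}
If $v\in\cV$, then $F$ converges absolutely at all admissible points, and coincides there with an element of $\Theta_n(1)\otimes\Theta_m(g_+)$.
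\end{theorem}

This yields an explicit expansion. For $\xi\in\C^d$ and $\alpha\in\N^d$ with $|\alpha|=n$, let $\xi_\alpha\in\C^n$ have the coordinates $\xi_r-ig$ ($1\le r\le d$, $0\le i<\alpha_r$). Ito and Noumi \cite{IN} proved that, for generic $g$ and $\xi$, the space $\Theta_n(1)$ has a basis $\mathcal E_\alpha$ dual to the evaluations at the points $\xi_\alpha$, and they gave $\mathcal E_\alpha$ explicitly in terms of theta functions. In the same way $\Theta_m(g_+)$ has a basis $\mathcal E'_\beta$ dual to the points $\xi'_\beta$ with coordinates $\xi'_r-j$ ($0\le j<\beta_r$). Hence
\[
F(\bz,\bw)=\sum_{|\alpha|=n,\ |\beta|=m}F(\xi_\alpha,\xi'_\beta)\,\mathcal E_\alpha(\bz)\,\mathcal E'_\beta(\bw).
\]
For $m=0$ this is the connection formula of \cite{IN} for the constant integrand. We do not attempt a two-base version of the determinant formula of \cite{AI,IN}.

\section{Truncation: unilateral series with two bases}\label{sec3}
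We now specialize the base point to
\begin{equation}\label{string}
z_j=\tfrac12-a_1-(n-j)g,\qquad w_k=\tfrac g2-a_2-(m-k).
\end{equation}
This point is admissible for almost all $(g,a_1,a_2)$. With $\bx=\bz+\lambda$, the terms of \eqref{sum} contain the factors
\begin{equation}\label{cut}
E_1(\tfrac12+a_1+x_n)=E_1(1+\lambda_n),\qquad E_1(1+g+x_j-x_{j+1})=E_1(1+\lambda_j-\lambda_{j+1}).
\end{equation}
They therefore vanish unless $\lambda$ lies in the cone $\Lambda_n=\{\lambda_1\ge\cdots\ge\lambda_n\ge0\}$. Likewise they vanish unless $\mu\in\Lambda_m$. Put
\[
\delta(\lambda)=\frac{\Delta_{n,0}(\bz+\lambda)}{\Delta_{n,0}(\bz)},\qquad
\delta'(\mu)=\frac{\Delta_{0,m}(\bw+g\mu)}{\Delta_{0,m}(\bw)} .
\]
These are finite products, namely the terms of the multiple Rogers and Dougall series of \cite{vD} in the two respective bases.

\begin{theorem}\label{trunc}
If $v\in\cV$ and the point \eqref{string} is admissible, then \eqref{sum} holds with the summation restricted to $\Lambda_n\times\Lambda_m$. If
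\[
a_1+a_3+(n-1)g=N+1,\qquad a_2+a_4+m-1=(N'+1)g\qquad(N,N'\in\N),
\]
then, with $\mathcal R$ as in \eqref{fact},
\begin{equation}\label{fin}
\sum_{\lambda,\mu}\delta(\lambda)\delta'(\mu)\prod_{j,k}K\bigl(z_j+\lambda_j\pm(w_k+g\mu_k)\bigr)
=\mathcal R\sum_\lambda\delta(\lambda)\sum_\mu\delta'(\mu),
\end{equation}
where the sums run over $\lambda\in\Lambda_n$ with $\lambda_1\le N$ and $\mu\in\Lambda_m$ with $\mu_1\le N'$. This is an identity of rational functions of $q,q^g,q^{a_1},q^{a_2}$ (of $g,a_1,a_2$ if $q=1$).
\end{theorem}

\begin{proof}
The first statement was shown above. For the second, let $q<1$, $\re g>0$, and let the parameters be otherwise generic. The factors $E_1(N+1-\lambda_1)$ and $E_g(g(N'+1-\mu_1))$ terminate the series, and $v\in\cV$ because $v-\sigma=N+1+(N'+1)g$. Theorem~\ref{main} for $(n,0)$ gives $\Delta_{n,0}(\bz)\sum\delta(\lambda)=\cN_{n,0}$. As this sum is finite, no convergence condition is needed, by analytic continuation in $a_4$. Similarly $\Delta_{0,m}(\bw)\sum\delta'(\mu)=\cN_{0,m}$. Now \eqref{fin} follows from \eqref{sum} and \eqref{fact}. It holds identically by rationality, and for $q=1$ by passage to the limit.
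\end{proof}

For example, for $q=1$, $n=m=N=N'=1$, $g=2$ and $\ba=(-1,-4,3,8)$, formula \eqref{fin} reads
\[
\tfrac1{400}-\tfrac95\cdot\tfrac1{216}-\tfrac7{15}\cdot\tfrac1{1960}+\tfrac95\cdot\tfrac7{15}\cdot\tfrac1{1584}
=\tfrac1{77}\bigl(1-\tfrac95\bigr)\bigl(1-\tfrac7{15}\bigr).
\]

\section{Proof of Theorems~\ref{main} and~\ref{slater}}\label{sec4}
The assertions about convergence in Theorem~\ref{main} are proved in the appendix. We use the notation $\br t$, $T_\omega$, $\Phi_\omega$, $M$ and the estimates established there. In this section $v\in\cV$, and $S=S_{n,m}$ denotes the series in \eqref{sum}.

\subsection{Independence of the base point}
\begin{lemma}\label{poles}
Suppose that $q<1$ and $L$ is discrete, or that $q=1$ and $g\in\ii\R\setminus\{0\}$. Then $S$ does not depend on the admissible point $(\bz,\bw)$.
\end{lemma}

\begin{proof}
The non-admissible points form a locally finite arrangement of hyperplanes, outside of which $S$ converges locally uniformly. If $nm>0$, then $2\eta\notin\Omega$ because $D_v(1,1)>0$. So each term has at most a simple pole along each hyperplane. By Cauchy's formula the same is true of $S$, and at a generic point of a hyperplane its residue is the absolutely convergent sum of the residues of the terms.

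The function $S$ is symmetric in the $z_j$ and in the $w_k$, and it is even in each variable. It has the periods $\Z+\Omega$ in $z_j$ and $g\Z+\Omega$ in $w_k$. It is thus invariant under the reflection in each hyperplane excluded by (i), which rules out a simple pole there.

By symmetry it remains to consider a hyperplane $z_1-w_1=\text{const}$. Write $\bx=\bz+\lambda$ and $\by=\bw+g\mu$. The singular terms are those with $x_1-y_1\in\eta+\Omega$ and those with $x_1-y_1\in-\eta+\Omega$. The map $(\lambda_1,\mu_1)\mapsto(\lambda_1-1,\mu_1+1)$ is a bijection from the first class to the second. Modulo $\Omega$, two corresponding terms have
\[
(x_1,y_1)=(t+\tfrac12,\,t-\tfrac g2)\qquad\text{and}\qquad(x_1,y_1)=(t-\tfrac12,\,t+\tfrac g2)
\]
for some $t$. The even function $K$ has opposite residues at $\eta$ and $-\eta$. It therefore suffices to show that the product of the factors other than $K(x_1-y_1)$ takes the same value at the two points. From \eqref{shift} we obtain
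\begin{align}
\frac{\phi_\omega(t+\frac\omega2)}{\phi_\omega(t-\frac\omega2)}&=\frac{e(2t)\,e(\omega+2t)}{e(-2t)\,e(\omega-2t)}\prod_r\frac{e(a_r-t)}{e(a_r+t)},\label{r1}\\
\frac{\psi_\omega(u+\frac\omega2)}{\psi_\omega(u-\frac\omega2)}&=\frac{e(\frac\omega2+u)\,e(\frac\omega2+\omega'-u)}{e(\frac\omega2-u)\,e(\frac\omega2+\omega'+u)}=\frac{K(u+\frac{\omega'}2)}{K(u-\frac{\omega'}2)}.\label{r2}
\end{align}
The factors $\kappa$ cancel in both formulas. By \eqref{r1}, the ratio of the values of $\phi_1(x_1)\phi_g(y_1)$ at the two points is
\[
\frac{e(1+2t)\,e(g-2t)}{e(1-2t)\,e(g+2t)},
\]
and the ratio for $K(x_1+y_1)$ is its reciprocal. The factors containing a further variable $x_j$ or $y_k$ agree by \eqref{r2}, applied with $\omega=1$, $u=t\pm x_j$, or with $\omega=g$, $u=t\pm y_k$. So the residues cancel in pairs, and $S$ is entire.

For $q<1$ the function $S$ is doubly periodic in each variable, hence constant. For $q=1$ we have $\gamma=\gamma'=0$, and by analytic continuation in $\ba$ we may assume that $[A]_1>1$ and $[A]_g>1$. Fix all variables but $z_1$. Let $|\im z_1|\to\infty$ with $0\le\re z_1\le1$, along horizontal segments at a fixed distance from the poles of the terms. By \eqref{A1} and \eqref{A2} the terms are at most
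\[
Ce^{2\pi|\im z_1|}\prod_j\br{x_j}^{1-2[A]_1}\prod_k\br{y_k}^{1-2[A]_g}.
\]
Hence $S=o(e^{2\pi|\im z_1|})$ on these segments. An entire function of period $1$ with this property is constant. The other variables are treated in the same way.
\end{proof}

When $L$ is not discrete, the poles of the terms accumulate. The next lemma allows us to vary $g$ nevertheless.

\begin{lemma}\label{approx}
Let $q<1$, let $P$ be admissible for $g$, and let $g_\nu\to g$ with $\ba$ fixed. Then for large $\nu$ there are points $P_\nu$, admissible for $g_\nu$, such that $P_\nu\to P$ and $S(P_\nu;g_\nu)\to S(P;g)$.
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$, and choose $N_\nu\to\infty$ with $|g_\nu-g|\le e^{-\epsilon N_\nu/2}$. Consider the ball of radius $e^{-\epsilon N_\nu/2}$ about $P$. Let $d_{\alpha\beta}$ be one of the distances in (ii), evaluated for $g_\nu$ at a point of this ball.

If $|\alpha|+|\beta|\le N_\nu$, then $d_{\alpha\beta}$ differs by $O(N_\nu e^{-\epsilon N_\nu/2})$ from its value for $(P,g)$, which is at least $ce^{-\epsilon(|\alpha|+|\beta|)/4}$. So $d_{\alpha\beta}\ge\frac c2e^{-\epsilon(|\alpha|+|\beta|)}$ for large $\nu$.

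If $|\alpha|+|\beta|>N_\nu$, then $d_{\alpha\beta}<e^{-\epsilon(|\alpha|+|\beta|)}$ only on a fraction $O(e^{\epsilon N_\nu-2\epsilon(|\alpha|+|\beta|)})$ of the ball. These fractions add up to $O(N_\nu e^{-\epsilon N_\nu})$, which tends to zero.

We can therefore choose admissible points $P_\nu$ in the balls for which the inequality in (ii) holds with this $\epsilon$ and with a constant independent of $\nu$. For small $\epsilon$, the bounds \eqref{A3} and \eqref{A5} then give a summable majorant independent of $\nu$, and dominated convergence applies.
\end{proof}

The group $L$ is discrete for all $g$ in the dense set $\mathbb Q+\mathbb Q\frac{2\pi\ii}{\log q}$. Lemmas~\ref{poles} and~\ref{approx} therefore show that, for $q<1$, the sum $S$ is independent of the admissible base point for every $g$.

\subsection{Zeros and growth}
In this subsection and the next we assume one of the following.
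\begin{enumerate}
\item[(I)] $q<1$, and $1$, $g$, $2\pi\ii/\log q$ are linearly independent over $\mathbb Q$.
\item[(II)] $q=1$ and $g\in\ii\R\setminus\{0\}$.
\end{enumerate}
Then $S=S(\ba)$ is a symmetric holomorphic function on the convex domain $\mathcal D=\{\ba\in\C^4: v\in\cV\}$, and it may be computed at any admissible point.

\begin{lemma}\label{zeros}
The quotient $R=S/\cN_{n,m}$ is holomorphic on $\mathcal D$.
\end{lemma}

\begin{proof}
Under (I) or (II), the zeros of $\cN_{n,m}$ in $\mathcal D$ are simple. They lie on the hyperplanes $a_r+a_s+ig+j\in\Omega$, where $i,j\in\N$ and $i<n$ or $j<m$. We show that $S$ vanishes on these. By symmetry and periodicity we may assume that $a_1+a_2+ig+j=0$.

Suppose that $i<n$, and take $z_{n-i},\ldots,z_n$ as in \eqref{string}. For almost every $a_1$ these coordinates can be completed to an admissible point. By \eqref{cut}, a term vanishes unless $\lambda_{n-i}\ge\cdots\ge\lambda_n\ge0$. But then it contains the factor
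\[
E_1(\tfrac12+a_2-x_{n-i})=E_1(-j-\lambda_{n-i})=0.
\]
So $S=0$ almost everywhere on the hyperplane, and hence everywhere on it. If $j<m$, the same argument applies with $w_{m-k}=\frac g2-a_1-k$ for $0\le k\le j$.
\end{proof}

\begin{lemma}\label{growth}
The function $R$ depends only on $A$.
\end{lemma}

\begin{proof}
Put $a_1=b+\zeta$, $a_2=b-\zeta$ and $v^*=1+g-a_3-a_4$. Fix $(b,a_3,a_4)$ in the nonempty open set where $v\in\cV$, $v^*\in\cV$ and $H_{n,m}(2b)H_{n,m}(a_3+a_4)\ne0$. Fix also an admissible base point. We show that the entire function $\zeta\mapsto R$ is constant.

The factors of $\cN_{n,m}$ that depend on $\zeta$ are
\[
\prod_{r=3,4}\ \prod_{i=0}^{n-1}\Phi_1(b+a_r+ig+m-\tfrac12;\zeta)\prod_{j=0}^{m-1}\Phi_g(b+a_r+j-\tfrac g2;\zeta).
\]
By \eqref{A1} and \eqref{A4} it follows that
\[
|\cN_{n,m}|\asymp T_1(\zeta)^{2n}\,T_g(\zeta)^{2m}\,\br\zeta^{-2D_v(n,m)}
\]
outside small discs centred on finitely many cosets of $\Z+\Omega$ and $g\Z+\Omega$. In the terms of $S$ we use
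\begin{gather*}
\Phi_\omega(a_1;t)\Phi_\omega(a_2;t)=\Phi_\omega(b;t+\zeta)\Phi_\omega(b;t-\zeta),\\
T_\omega(t+\zeta)T_\omega(t-\zeta)\le T_\omega(t)^2T_\omega(\zeta)^2 .
\end{gather*}
Outside the discs we then get, as in \eqref{A3},
\begin{equation}\label{Rbound}
|R|\le C_\epsilon\sum_{\lambda,\mu}e^{\epsilon(|\lambda|+|\mu|)}J,
\end{equation}
where $\epsilon>0$ is arbitrary in case (I), $\epsilon=0$ in case (II), and
\[
J=\br\zeta^{2D_v(n,m)}M(\bx,\by)
\prod_j\Bigl(\frac{\br{x_j}^2}{\br{x_j\pm\zeta}}\Bigr)^{2[b]_1}\prod_k\Bigl(\frac{\br{y_k}^2}{\br{y_k\pm\zeta}}\Bigr)^{2[b]_g}.
\]

Let $\zeta$ be arbitrary in case (I), and on the ray $(1+\ii)\R_+$ in case (II). Then
\[
\br{t+t'}\br{t-t'}\asymp\max(\br t,\br{t'})^2
\]
for every pair $t,t'$ that enters $J$ with a nonzero exponent. (Recall that $\gamma=\gamma'=0$ in case (II).) Put $J_0=J$ in case (I), and $J_0=J\prod_j\br{x_j}\prod_k\br{y_k}$ in case (II). Let $u_0=\log\br\zeta$. Since $v^*=2b+2\sigma-v$, we have
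\[
D_v(k,l)-D_v(n,m)+2[b]_1(n-k)+2[b]_g(m-l)=D_{v^*}(n-k,m-l).
\]
The computation that gives \eqref{A5} now yields
\[
\log J_0=-2\int_{u_0}^\infty D_v(k(u),l(u))\,du-2\int_0^{u_0}D_{v^*}(n-k(u),m-l(u))\,du+O(1).
\]
Both $D_v(k,l)$ and $D_{v^*}(k,l)$ are at least $\delta(k+l)$ on $\cB$, for some $\delta>0$. Consequently
\begin{equation}\label{J}
J_0\le C\exp\Bigl(-2\delta\sum_j\bigl|\log\br{x_j}-u_0\bigr|-2\delta\sum_k\bigl|\log\br{y_k}-u_0\bigr|\Bigr).
\end{equation}

In case (I), \eqref{Rbound} and \eqref{J} with small $\epsilon$ give $R=O(\br\zeta)$. By the maximum principle this bound extends to the excluded discs. So $R$ is a holomorphic function of $q^\zeta\in\C\setminus\{0\}$ that is $O(|q^\zeta|^{1/2}+|q^{\zeta}|^{-1/2})$, and it is therefore constant.

In case (II), the fractions in $J$ lie between $\br\zeta^{-2}$ and $\br\zeta^{2}$ for all $\zeta$. By \eqref{Rbound} and the maximum principle, $R$ has polynomial growth, so it is a polynomial. On the ray, \eqref{J} shows that $R$ is bounded, because $\sum_{\lambda\in\Z}\br{z+\lambda}^{-1}e^{-2\delta|\log\br{z+\lambda}-u_0|}$ is bounded in $u_0$. So $R$ is again constant.

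Thus $(\partial_{a_1}-\partial_{a_2})R=0$ on an open subset of $\mathcal D$, and hence on all of $\mathcal D$. The lemma follows from the symmetry in $a_1,\ldots,a_4$.
\end{proof}

\subsection{A recurrence relation}
Let $n\ge1$ and $a_1+a_2=1$. For almost every $a_1$ there is an admissible point with $z_n=\frac12-a_1=a_2-\frac12$. The factors $E_1(1+\lambda_n)$ and $E_1(1-\lambda_n)$ in $\phi_1(x_n)$ force $\lambda_n=0$, and
\[
\phi_1(z_n)=E_1(1)^2\prod_{r\le2<s}E_1(a_r+a_s).
\]
Put $\ba'=(a_1+g,a_2+g,a_3,a_4)$. Multiplication by $\psi_1(x_j\pm z_n)$ replaces $\ba$ by $\ba'$ in $\phi_1(x_j)$. By \eqref{shift}, multiplication by $K(z_n\pm y_k)$ replaces $\ba$ by $\ba'$ in $\phi_g(y_k)$ and produces the factor $\kappa(\eta\pm z_n\pm y_k)=\kappa(\eta)^4$. Hence
\begin{equation}\label{rec}
S_{n,m}(\ba)=\kappa(\eta)^{4m}E_1(1)^2\prod_{r\le2<s}E_1(a_r+a_s)\;S_{n-1,m}(\ba').
\end{equation}
The value of $v$ is the same on both sides, and $\cV_{n,m}\subset\cV_{n-1,m}$.

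The constant $\cN_{n,m}$ satisfies the same relation. To see this we use
\[
H_{n,m}(t)=E_1(t+\sigma-g)H_{n-1,m}(t)=E_1(t)\kappa_m(t)H_{n-1,m}(t+g).
\]
Apply the first equality to $t=a_3+a_4$, for which $t+\sigma-g=v-\sigma$. Apply the second to $t=1$, $t=1+g$, $t=v-\sigma$ and $t=a_r+a_s$ ($r\le2<s$). This gives
\[
\frac{\cN_{n,m}(\ba)}{\cN_{n-1,m}(\ba')}=E_1(1)^2\prod_{r\le2<s}E_1(a_r+a_s)\cdot
\frac{\kappa_m(1)\kappa_m(1+g)\prod_{r\le2<s}\kappa_m(a_r+a_s)}{\kappa_m(v-\sigma-(n-1)g)\,\kappa_m(v-\sigma-ng)} .
\]
The last fraction is a product of values of $\kappa$. Counted with signs, there are $4m$ of them and their arguments add up to $4m\eta$. So the fraction equals $\kappa(\eta)^{4m}$.

For $n=0$, take $a_1+a_2=g$ and $w_m=\frac g2-a_1$. The same computation, with the roles of $1$ and $g$ interchanged and without factors $\kappa$, shows that $S_{0,m}$ and $\cN_{0,m}$ satisfy a common recurrence in $m$.

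We now use induction on $n+m$, starting from $S_{0,0}=\cN_{0,0}=1$. It gives $S_{n,m}=\cN_{n,m}$ on the hyperplane $a_1+a_2=1$ (on $a_1+a_2=g$ if $n=0$). On this hyperplane $\cN_{n,m}$ does not vanish identically, and $A$ is unconstrained. By Lemma~\ref{growth} it follows that $R=1$. This proves \eqref{sum} under (I) or (II).

\subsection{The remaining values of $g$}
For $q<1$, the values of $g$ satisfying (I) are dense. So \eqref{sum} follows for all $g$ from Lemma~\ref{approx} and the continuity of $\cN_{n,m}$. For $q=1$ we proceed in three steps.

\emph{Nonreal $g$.} Consider the set of all $(g,\ba,\bz,\bw)$ with $g$ in the upper half-plane, $v\in\cV$ and $(\bz,\bw)$ admissible. It is open. It is also connected, since $\cV$ is nonempty and convex for each $g$, and admissibility removes only a locally finite union of hypersurfaces. Both sides of \eqref{sum} are holomorphic on this set and agree for $\re g=0$. So they agree everywhere on it. The lower half-plane is treated in the same way.

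\emph{Rational $g=g_0$.} The sum is continuous on the set of admissible points. We may therefore assume that $\re(z_j\pm w_k)+\eta$ lies outside the discrete group $\Z+g_0\Z$. For $g=g_0+\ii\delta$ with small real $\delta\ne0$, the point remains admissible and $v$ remains in $\cV$. Taking real parts, we find that
\[
|K(x_j\pm y_k)|\le C\br{\lambda_j\pm g_0\mu_k}^{-2}
\]
for each sign, uniformly in $\delta$. The terms are thus dominated by a multiple of $M^*(\lambda,g_0\mu)$, where $M^*$ is the integrable majorant for $g_0$ described at the end of the appendix. Now let $\delta\to0$.

\emph{Real irrational $g=g_0$.} Here $z_j\pm w_k\notin\R$, so the point is admissible for all real $g$ near $g_0$. For such $g$ the terms are at most $CM^*(\lambda,g\mu)$, with $C$ and $M^*$ independent of $g$. Comparison with the integral of $M^*$ shows that the tails of the series are uniformly small. Now let $g\to g_0$ through rational values.

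This completes the proof of Theorem~\ref{main}.\qed

\subsection{Proof of Theorem~\ref{slater}}
On the summation lattice, $|Q|$ compensates up to a constant for the $2d-2$ additional factors $T_\omega$ that each variable receives from \eqref{A1}. So \eqref{A3} holds for $Q\Delta^{(d)}$. The convergence follows, and so does Lemma~\ref{approx} for $F$. The symmetry and quasi-periodicity required in $\Theta_n(1)\otimes\Theta_m(g_+)$ are immediate from the definition of $F$.

Let $L$ be discrete, and repeat the pole analysis of Lemma~\ref{poles}. The reflection in a hyperplane excluded by (i) now multiplies $F$ by an exponential that equals $1$ on that hyperplane. This still rules out a simple pole. When the factor coming from $Q$ is included in $\phi_\omega$, the right-hand side of \eqref{r1} is multiplied by $q^{2(d-1)t}$ for both values of $\omega$. (For $\omega=g$ with $\re g<0$, the factors $\kappa$ contribute $q^{4(d-1)t}$ and $Q$ contributes $q^{-2(d-1)t}$.) Hence the residues cancel as before. So $F$ is entire and lies in the stated space.

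For general $g$, take $g_\nu\to g$ with discrete groups $L$, and let $F_\nu$ be the corresponding entire functions. The tensor product has a basis of products of theta series that depends continuously on $g$. Since admissible points are dense, we can choose admissible points for $g$, as many as the dimension, at which the matrix of values of this basis is invertible. Lemma~\ref{approx}, applied at these points, shows that the coefficients of $F_\nu$ converge. So $F_\nu$ converges locally uniformly to some $\widetilde F\in\Theta_n(1)\otimes\Theta_m(g_+)$. At any admissible $P$, the same lemma gives $F(P)=\lim F_\nu(P_\nu)=\widetilde F(P)$.\qed

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: Estimates and the domain of absolute convergence}
Put $\Phi_\omega(c;t)=E_\omega(\frac\omega2+c\pm t)$, so that
\[
\phi_\omega(t)=\frac{\prod_r\Phi_\omega(a_r;t)}{\Phi_\omega(\frac\omega2;2t)},\qquad
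\psi_\omega(t)=\frac{\Phi_\omega(\frac\omega2+\omega';t)}{\Phi_\omega(\frac\omega2;t)} .
\]
Define
\[
\br t=\begin{cases}q^{-|\re t|/2}&(q<1),\\ 1+|t|&(q=1),\end{cases}\qquad
T_\omega(t)=\begin{cases}q^{-(\re t)^2/(2|\re\omega|)}&(q<1),\\ e^{\pi|\im(t/\omega)|}&(q=1).\end{cases}
\]
Then for all $t\in\C$
\begin{equation}\label{A1}
|\Phi_\omega(c;t)|\le C\,T_\omega(t)\br t^{-2[c]_\omega}.
\end{equation}
The reverse inequality, with another constant, holds as long as $t$ keeps a fixed distance from the two cosets $\pm(\frac\omega2+c)+\omega\Z+\Omega$. The constants are locally uniform in $c$ and $\omega$.

For $q<1$ one sees this by replacing each factor $|1-q^u|$ by $\max(1,|q^u|)$ and summing the resulting arithmetic progression. The relative errors are at most $q^{|\re u|}$ and have a bounded sum. For $q=1$ we may assume that $\omega=1$ and $\re t\ge0$. Then \eqref{A1} follows from Stirling's formula and
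\[
\Phi_1(c;t)=\frac{\cos\pi(t-c)}\pi\,\frac{\Gamma(\frac12-c+t)}{\Gamma(\frac12+c+t)} .
\]
We also have
\begin{equation}\label{A2}
|K(t)|\asymp\frac{\br t^{-2}}{\min(1,\|\eta+t\|)\min(1,\|\eta-t\|)} .
\end{equation}

Let $\bx=\bz+\lambda$ and $\by=\bw+g\mu$, with $(\bz,\bw)$ admissible. The factors $T_\omega$ cancel in $\psi_\omega$. In $\phi_\omega$ they cancel if $q<1$, and they are constant on the lattice if $q=1$. Therefore
\begin{equation}\label{A3}
|\Delta_{n,m}(\bx,\by)|\le C_\epsilon\,e^{\epsilon(|\lambda|+|\mu|)}M(\bx,\by),
\end{equation}
where $\epsilon>0$ is arbitrary for $q<1$, $\epsilon=0$ for $q=1$, and
\begin{multline*}
M(\bx,\by)=\prod_j\br{2x_j}\br{x_j}^{-2[A]_1}\prod_k\br{2y_k}\br{y_k}^{-2[A]_g}\\
\times\prod_{j<k}\br{x_j\pm x_k}^{-2\gamma}\prod_{j<k}\br{y_j\pm y_k}^{-2\gamma'}\prod_{j,k}\br{x_j\pm y_k}^{-2}.
\end{multline*}
If no term vanishes, the lattice avoids the cosets mentioned after \eqref{A1}, and then also $|\Delta_{n,m}|\ge cM$ for some $c>0$. We will use the identity
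\begin{multline}\label{A4}
D_v(k,l)=k([A]_1-1)+l([A]_g-1)\\+\gamma k(2n-k-1)+\gamma'l(2m-l-1)+2(km+ln-kl).
\end{multline}
If $k$ of the $x_j$ and $l$ of the $y_j$ are marked, then $\frac12k(2n-k-1)$, $\frac12l(2m-l-1)$ and $km+ln-kl$ count the pairs of the three kinds that contain a marked variable.

\subsection*{The case $q<1$}
Here $\br{2t}=\br t^2$ and $\br{t+t'}\br{t-t'}=\max(\br t,\br{t'})^2$. Let $k(u)$ and $l(u)$ be the numbers of $x_j$ and of $y_j$, respectively, with $\log\br{\,\cdot\,}>u$. By \eqref{A4},
\begin{equation}\label{A5}
\log M(\bx,\by)=-2\int_0^\infty D_v(k(u),l(u))\,du .
\end{equation}
If $v\in\cV$, then $M\le Ce^{-c(|\lambda|+|\mu|)}$ for some $c>0$, locally uniformly in the parameters. So the series converges absolutely.

If $D_v(k,l)\le0$ for some $(k,l)\in\cB$, let $k$ of the $x_j$ and $l$ of the $y_j$ have $\log\br{\,\cdot\,}=u+O(1)$ with $u\to\infty$, and keep the other variables fixed. Then $M$ does not tend to zero, and the series diverges.

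\subsection*{The case $q=1$}
We use a form of Weinberg's power counting theorem \cite{We}, and include the short proof.

\begin{lemma}\label{power}
Let $\pi_i:\R^N\to\C$ be finitely many nonzero $\R$-linear maps whose kernels have trivial intersection, and let $b_i\in\R$. The function $\prod_i(1+|\pi_i|)^{-b_i}$ is integrable over $\R^N$ if and only if
\[
\dim U<\sum_{i:\ \pi_i|_U\ne0}b_i
\]
for $U=\R^N$ and for every nonzero intersection $U$ of kernels of the $\pi_i$. The same condition is equivalent to summability over $\Z^N$.
\end{lemma}

\begin{proof}
The function changes by a bounded factor under bounded translations, so the sum and the integral converge together. For necessity, integrate over the unit neighbourhood of a narrow cone in $U$ about a generic vector of $U$.

For sufficiency, note first that the inequality holds for every nonzero subspace $U$, as one sees by enlarging $U$ to the intersection of the kernels containing it. Divide $\R^N$ into sectors according to the order of the absolute values of the forms $\re\pi_i$ and $\im\pi_i$. In a given sector, run through these forms in increasing order, and keep those that are not in the span of the earlier ones. This gives coordinates with $|t_1|\le\cdots\le|t_N|$.

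Let $r(i)$ be the least $r$ such that $\pi_i$ depends only on $t_1,\ldots,t_r$. Then $|\pi_i|\asymp|t_{r(i)}|$ in the sector. So the function is comparable there to $\prod_r(1+|t_r|)^{-B_r}$, where $B_r=\sum_{r(i)=r}b_i$. This is integrable over $|t_1|\le\cdots\le|t_N|$ provided that $\sum_{r\ge p}(B_r-1)>0$ for all $p$. The latter is the assumed inequality for $U=\{t_1=\cdots=t_{p-1}=0\}$.
\end{proof}

We apply the lemma to $M(\lambda,g\mu)\asymp M(\bx,\by)$, with the maps $\lambda_j$, $\mu_j$, $\lambda_j\pm\lambda_k$, $\mu_j\pm\mu_k$ and $\lambda_j\pm g\mu_k$. On an intersection $U$ of kernels, some $k$ of the $\lambda_j$ and some $l$ of the $g\mu_j$ do not vanish identically. These fall into $\dim U$ clusters of variables that are equal up to sign. Let the $i$th cluster contain $k_i$ variables of the first kind and $l_i$ of the second. Every decomposition of $(k,l)$ occurs in this way, except that $k_il_i=0$ when $g\notin\R$. By \eqref{A4}, the sum of the $b_i$ over the maps that do not vanish on $U$ is
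\begin{multline*}
2D_v(k,l)+k+l-\sum_i\bigl(\gamma k_i(k_i-1)+\gamma'l_i(l_i-1)+2k_il_i\bigr)\\
=2D_v(k,l)-\sum_i\chi(k_i,l_i)+\dim U .
\end{multline*}
So $M$ is summable exactly when \eqref{cond} holds, which proves the convergence assertions of Theorem~\ref{main} for $q=1$.

Since the inequalities are strict, they persist when all the exponents $b_i$ are slightly lowered. This gives a function $M^*$ for which $M^*(\lambda,g\mu)$ is integrable and summable, and which dominates $M$ up to a constant for all nearby values of the exponents. In particular the convergence is locally uniform in $\ba$. It is also locally uniform in the admissible base point when $L$ is discrete, and in $g$ when $g\notin\R$.

\end{document}
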